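\documentclass[letterpaper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\NS{{\rm NS}}
\def\CH{{\rm CH}}
\def\Hom{{\rm Hom}}
\def\H{{\rm H}}
\def\inv{{\rm inv}}
\def\Res{{\rm Res}}
\def\Tr{{\rm Tr}}
\def\ord{{\rm ord}}
\def\dv{{\rm div}}
\def\nr{{\rm nr}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\O{{\cal O}}
\def\sE{{\cal E}}
\def\sV{{\cal V}}
\def\tC{\widetilde C}
\def\ti{\tilde\iota}
\def\e{\varepsilon}
\def\lra{\longrightarrow}

\title{Algebraic cycles on the product of a supersingular K3 surface and a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

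\begin{abstract}
\noindent Let $\F$ be a finite field of characteristic $p\geq 5$. We prove the integral Tate
conjecture for 1-cycles, at all primes including $p$, on the product of a supersingular K3 surface
and an arbitrary curve over $\F$. The third unramified cohomology group of this threefold vanishes.
We deduce Colliot-Th\'el\`ene's local-global conjecture for zero-cycles, with its $p$-primary part,
for constant supersingular K3 surfaces over global function fields. The Brauer group of these
surfaces is infinite modulo constants. The cycles that account for it come from cyclic coverings
whose Jacobians are forced to have a supersingular factor by a parity condition on the Cartier operator.
\end{abstract}

\section*{Introduction}

Let $\F$ be a finite field of characteristic $p$ with algebraic closure $k$.
Curves are assumed to be smooth, projective and connected. Cohomology with coefficients in $\mu_n$
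is flat cohomology. The $p$-primary parts of $\Z/n(j)$ and $\Q/\Z(j)$ are defined by logarithmic
de Rham--Witt sheaves, and $\H^i(X,\Z_\ell(j))$ stands for $\varprojlim\H^i(X,\Z/\ell^n(j))$.
A K3 surface is {\em supersingular} if its geometric Picard rank is 22.

Let $X$ be a smooth and projective variety of dimension $d$ over $\F$. The integral Tate conjecture
for 1-cycles, in its strong form, says that the cycle map
$$\CH_1(X)\otimes\Z_\ell\lra\H^{2d-2}(X,\Z_\ell(d-1))$$
is surjective. When $X$ is fibred over a curve, this implies that the Brauer group controls the
local-global principle for zero-cycles on the generic fibre, see \cite{Sai89, CT99}. When $d=3$, it is
closely related to the question of Colliot-Th\'el\`ene and Kahn whether $\H^3_\nr(X,\Q/\Z(2))$ always
vanishes \cite{CTK13}. These problems have mostly been studied for $\ell\neq p$. There are results for
conic bundles \cite{PS16}, for families of rational surfaces \cite{Tian} and of rationally
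connected varieties \cite{TX}, and for the product of a curve and a geometrically $\CH_0$-trivial surface
\cite{CTSc23}. For results conditional on the Tate conjecture for surfaces see \cite{SS26}.

At $\ell=p$ a new difficulty appears, because flat cohomology can contain a connected unipotent
group. The basic example is a supersingular K3 surface $S$, whose geometric Brauer group is the additive
group of the ground field \cite{Art74}. As a result, the transcendental Brauer group
over a global function field can be infinite \cite{DA24, Sko}. Valloni showed that the
Brauer--Manin condition then imposes differential equations on local points \cite{Val24}.
In characteristic 2 he used this to find a constant supersingular K3 surface
whose rational points are not dense in its Brauer--Manin set \cite{Val26}.
For a curve $C$ of positive genus, the same unipotent group contributes classes to
$\H^4(S\times C,\Z_p(2))$ for which there is no evident supply of cycles.

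We show that these classes are algebraic.

\medskip

\noindent{\bf Theorem A}
{\em Let $S$ be a supersingular K3 surface and let $C$ be a geometrically connected curve over a finite
field $\F$ of characteristic $p\geq 5$. For every prime $\ell$, including $\ell=p$, the cycle map
$$\CH^2(S\times_\F C)\otimes\Z_\ell\lra\H^4(S\times_\F C,\Z_\ell(2))$$
is surjective. Moreover, $\H^3_\nr(S\times_\F C,\Q/\Z(2))=0$.}

\medskip

There is no condition on the curve or on the Artin invariant of $S$.
For $\ell\neq p$ the theorem is easy, cf.~\cite{CTSc23}; the new case is $\ell=p$.
The next statement is the conjecture of \cite{CT99} for the surface $S_K$, written in terms of the Brauer group
so that $n$ is allowed to be divisible by $p$.

\medskip

\noindent{\bf Theorem B}
{\em Let $S$ and $C$ be as in Theorem A, and let $K=\F(C)$. Suppose that for each place $v$ of $K$ we
are given a zero-cycle $z_v$ on $S_{K_v}$, and that $\sum_v\inv_v\,\beta(z_v)=0$ for all
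$\beta\in\Br(S_K)$. Then for every $n\geq 1$ there is a zero-cycle $z$ on $S_K$ such that
$\beta_v(z)=\beta_v(z_v)$ for all places $v$ and all $\beta_v\in\Br(S_{K_v})[n]$.}

\medskip

We do not treat non-constant K3 surfaces, nor the finer form of the conjecture in which $z$
and $z_v$ are compared in $\CH_0(S_{K_v})/n$.

In Section \ref{add} we attach to an additive family of Brauer classes on $S$ a pairing between
$\H^1(C,\O_C)$ and zero-cycles on $S_K$. The main task is to show that, for the universal family,
its left kernel is zero. In Sections \ref{ex} and \ref{ell} we solve the same problem for the square of a
supersingular elliptic curve $E$, see Theorem \ref{EE}. We construct a covering $D\to C$ on which
certain eigenspaces contain only two independent regular exact differentials, and these are prescribed in advance.
A sign computation in crystalline cohomology, followed by Tate's isogeny theorem, shows that both are pulled
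back from $E$. The use of Kummer coverings of degree $p^r+1$ to force supersingular factors
goes back to Tate and Shafarevich \cite{TS67} and Ulmer \cite{Ulm07}. The pairing on exact differentials is due
to Raynaud \cite{Ray82}, and the parity arguments are modelled on Mumford's \cite{Mum71}.
In Section \ref{K3} we pass from $E\times E$ to all supersingular K3 surfaces by induction on the Artin invariant,
using Jacobian fibrations as in \cite{Art74}. Theorems A and B are proved in Section \ref{cyc}.
There we compute the flat cohomology of the product by the method of Skorobogatov \cite[Prop.~1.1]{Sko},
which rests on the representability theorem of Bragg and Olsson.

\section{Additive Brauer classes} \label{add}

From now on $p\geq 5$. Let $Y$ be a smooth and projective variety over $\F$. We call a class
$b\in\Br(Y\times\G_a)$ {\em additive} if $b(t_1+t_2)=b(t_1)+b(t_2)$ in $\Br(Y\times\G_a^2)$.
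Then $b(0)=0$ and $pb=0$.

Let $C$ be a curve over $\F$, not necessarily geometrically connected, with function field $K$.
Recall that $\H^1(C,\O_C)$ is the quotient of the ring of ad\`eles of $K$ by $K+\prod_v\O_v$.
For a class $\xi$ represented by an ad\`ele $(\xi_v)$ and a zero-cycle $z$ on $Y_K$ put
$$[\xi,z]_b=\sum_v\inv_v\,b(\xi_v)(z)\in\Q/\Z.$$
The terms with $\xi_v\in\O_v$ vanish, because $Y$ is proper and the ring of integers of a local field has trivial
Brauer group. The sum vanishes on principal ad\`eles by global reciprocity. Thus we have a biadditive
pairing of $\H^1(C,\O_C)$ and $\CH_0(Y_K)$. If $D\to C$ is a finite morphism of curves, $L=\F(D)$, and
$z$ is a zero-cycle on $Y_L$, then
\begin{equation}
[\xi,N_{L/K}(z)]_b=[\xi_D,z]_b. \label{proj}
\end{equation}

\begin{defi}
An additive class $b$ is {\bf non-degenerate} if for every curve $C$ over $\F$ and every
non-zero $\xi\in\H^1(C,\O_C)$ there is a zero-cycle $z$ on $Y_K$ with $[\xi,z]_b\neq 0$.
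\end{defi}

An extension of the field of constants is injective on $\H^1(C,\O_C)$. By (\ref{proj}), when looking for
$z$ we are free to make such an extension, and we can assume that $C$ is geometrically connected.

\medskip

Let $\pi\colon S\to{\rm Spec}(\F)$ be a supersingular K3 surface. Write $\NS=\NS(S_k)$, and let $\NS^\vee$
be the dual lattice. We have $\NS^\vee/\NS\cong(\Z/p)^{2\sigma}$, where
$\sigma=\sigma(S)\in\{1,\ldots,10\}$ is the Artin invariant. By \cite[Cor.~1.4]{BO}, the flat sheaves
$R^i\pi_*\mu_n$ are represented by affine group schemes of finite type over $\F$.
Clearly, $R^1\pi_*\mu_n=0$. Put $G_n=R^2\pi_*\mu_n$ and $G=\varinjlim G_n$. Let $U=U_S$ be the identity
component of $G_p$. We use the following results of Artin \cite[\S 4]{Art74}, which depend on flat duality
\cite{Mil76}; see also \cite[II.7.2]{Ill}.

\smallskip

(a) $\Br(S_k)\cong k$ and $\H^3(S_k,\Q/\Z(1))=0$.

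(b) The subgroup $U(k)\subset\H^2(S_k,\mu_p)$ is orthogonal to $\NS$ and maps onto $\Br(S_k)$.
Its intersection with $\NS/p$ is $p\NS^\vee/p\NS$.

\begin{lem} \label{U}
We have $U\cong\G_a$. Restriction to curves in $S_k$ gives an exact sequence
$$0\lra U\lra G\lra\Hom(\NS,\Q/\Z)\lra 0.$$
\end{lem}
{\em Proof.} Let $n$ be divisible by $p$. Since $R^1\pi_*\mu_n=0$, we have
$G_n(k[\epsilon])=\H^2(S_{k[\epsilon]},\mu_n)$. The Kummer sequence and the vanishing of $\H^1(S,\O_S)$
identify the Lie algebra of $G_n$ over $k$ with the one-dimensional space $\H^2(S_k,\O)$.
As $G_n(k)$ is infinite, $G_n$ is smooth of dimension 1. Hence the injection $G_p\to G_n$
identifies the identity components. The group $U$ is smooth, affine, connected, one-dimensional
and killed by $p$, so it is $\G_a$. The quotients $G_n/U$ are \'etale. By (b) and the Kummer sequence,
$G(k)/U(k)=(\NS\otimes\Q)/\NS^\vee=\Hom(\NS,\Q/\Z)$. \hfill$\Box$

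\medskip

Assume that $S$ has an $\F$-point $s_0$. It splits the complex $\tau_{\leq 2}R\pi_*\mu_p$
as $\mu_p\oplus G_p[-2]$, so we get a morphism $U[-2]\to R\pi_*\mu_p$. For every $\F$-scheme $T$
it induces homomorphisms
$$e\colon\H^i(T,U)\lra\H^{i+2}(S\times T,\mu_p)$$
such that $s_0^*e=0$. They are functorial in $T$ and are compatible, up to sign, with localisation sequences.
Let $u=u_S\in\H^2(S\times U,\mu_p)$ be the image of the identity map of $U$. We use the same letter
for its Brauer class, which is additive, and call it the {\em universal class}.

\begin{lem} \label{univ}
If $S$ has a non-degenerate additive class $b$, then $u$ is non-degenerate.
\end{lem}
{\em Proof.} Lift $b$ to a class $\tilde b\in\H^2(S\times\G_a,\mu_p)$. After subtracting the class of a
line bundle we have $\tilde b(0)=0$. Then $\tilde b$ defines a morphism of schemes $\psi\colon\G_a\to U$ with
$\psi(0)=0$. Since $\H^2(\A^1_\F,\mu_p)=0$, we have $\tilde b=\psi^*u$. The morphism
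$\psi(t_1+t_2)-\psi(t_1)-\psi(t_2)$ takes values in the finite group $\NS/p$, so it is zero.
Thus $\psi$ is an additive polynomial, and $[\xi,z]_b=[\psi(\xi),z]_u$. Since $b$ is non-degenerate,
$\psi$ is injective on the finite group $\H^1(C,\O_C)$. Hence it is surjective, and the lemma follows.
\hfill$\Box$

\section{Exact differentials} \label{ex}

In this section we work over $k$. Let $C$ be a curve and let $\xi\in\H^1(C,\O_C)$ be a non-zero class.
The genus of $C$ is positive, so there is a connected \'etale double covering $\tC\to C$. Let $\iota$
be its involution. Choose a non-zero function $y\in k(\tC)$ with $\iota^*y=-y$. Since $\iota$ has no fixed points, we
can write
$$\dv(y)=Z+\iota Z,$$
where $Z=\sum Z_x\,x$ is a divisor of degree 0 on $\tC$.

We represent $\xi$ by an ad\`ele of $C$ with finitely many non-zero components, all in $k(C)$.
Its pullback $(\xi_x)$ to $\tC$ satisfies $\xi_{\iota x}=\xi_x$. Let $\Sigma$ be the set of $x$ with
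$\xi_x\neq 0$. Since $p\neq 2$, the class of $(\xi_x)$ in $\H^1(\tC,\O)$ is non-zero.

For exact rational differentials $\omega=da$ and $\omega'$ on $\tC$ and a point $x\in\tC(k)$ put
$$m_x(\omega)=\ord_x(\omega)+1+pZ_x,\qquad \omega^*=y^p\iota^*\omega,\qquad
(\omega,\omega')_x=\Res_x(a\,\omega'^*).$$
If $\omega\neq 0$, the integer $m_x(\omega)$ is prime to $p$; in particular, it is never 0.
The residue does not depend on the choice of $a$, because the product of a $p$-th power and an exact
differential is exact. Choosing $a$ locally of order $\ord_x(\omega)+1$, we find that $a\,\omega'^*$ has order
$m_x(\omega)+m_{\iota x}(\omega')-1$ at $x$. Therefore
\begin{equation}
\begin{array}{ll}
(\omega,\omega')_x=0&\text{if }\ m_x(\omega)+m_{\iota x}(\omega')>0,\\
(\omega,\omega')_x\neq 0&\text{if }\ m_x(\omega)+m_{\iota x}(\omega')=0.
\end{array} \label{loc}
\end{equation}
The relation $\iota^*y=-y$ with integration by parts, and the residue theorem, give
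\begin{equation}
(\omega,\omega')_{\iota x}=(\omega',\omega)_x,\qquad\quad \sum_x(\omega,\omega')_x=0. \label{res}
\end{equation}
In particular, we have a symmetric $k$-bilinear form
$$B(\omega,\omega')=\sum_{x\in\Sigma}(\omega,\xi_x^p\omega')_x=\sum_{x\in\Sigma}\Res_x(\xi_x^p\,a\,\omega'^*).$$

Call a finite set $R\subset\tC(k)$ {\em admissible} if $R\cap\iota R=\emptyset$. Define $n_R(x)$ to be
$-1$ for $x\in R$, to be $2$ for $x\in\iota R$, and to be $1$ otherwise. Then $n_R(x)+n_R(\iota x)>0$
for all $x$. Let $\sV_R$ be the sheaf of exact differentials satisfying $m_x\geq n_R(x)$ at each point $x$, and let $V(R)$
be its space of global sections. With functions acting through their $p$-th powers, $\sV_R$ is a vector
bundle of rank $p-1$. The differential identifies $\sV_\emptyset$ with $\O(pZ)/\O(Z)^p$, so that
$\chi(\sV_\emptyset)=0$. Allowing one more value of $m_x$ (prime to $p$) increases $\chi$ by 1.
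Hence $\chi(\sV_R)=0$ for every admissible $R$.

\begin{lem} \label{acyclic}
Let $d=\dim V(\emptyset)$. Let $R$ be an admissible set of $d$ points such that no non-zero element of
$V(\emptyset)$ satisfies $m_x\geq 2$ for all $x\in\iota R$. Then $V(R)=0$.
\end{lem}
{\em Proof.} Let $\omega\in V(R)$ and $x\in R$. By assumption there is an $\omega'\in V(\emptyset)$ with
$m_{\iota x}(\omega')=1$ and $m_{\iota x'}(\omega')\geq 2$ for all other $x'\in R$. By (\ref{loc}) we have
$(\omega,\omega')_{x'}=0$ for every point $x'\neq x$. Then $(\omega,\omega')_x=0$ by (\ref{res}), so
$m_x(\omega)\neq -1$. Thus $\omega\in V(\emptyset)$, and the assumption gives $\omega=0$. \hfill$\Box$

\medskip

The elements of $V(\emptyset)$ are sections of $\Omega^1(pZ)$, and $m_x\geq 2$ means that the section
vanishes at $x$. So a set $R$ as in the lemma can be built one point at a time, where at each step the
number of forbidden points is bounded in terms of the genus of $\tC$.

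\begin{prop} \label{one}
There is an admissible set $R_1$ such that $V(R_1)$ is one-dimensional and its generator $s$ satisfies
$B(s,s)\neq 0$.
\end{prop}
{\em Proof.} Fix an admissible set $R$ disjoint from $\Sigma$ with $V(R)=0$. Then $\H^1(\tC,\sV_R)=0$.
Below $x_1,x_2,x_3$ denote points outside $R\cup\iota R\cup\Sigma$ that lie in distinct $\iota$-orbits.

Up to a scalar, there is a unique exact differential $s_i$ with $m_{x_i}(s_i)=-1$ and
$m_x(s_i)\geq n_R(x)$ for $x\neq x_i$. Put $c_{ij}=(s_i,s_j)_{x_i}$. By (\ref{loc}) and (\ref{res}) we have
$c_{ij}+c_{ji}=0$. In particular $c_{ii}=0$, that is, $m_{\iota x_i}(s_i)\geq 2$. Thus $s_i$ spans
$V(R\cup\{x_i\})$. Similarly, $V(R\cup\{x_1,x_2,x_3\})$ consists of the forms $\sum\lambda_js_j$ with
$(\lambda_j)$ in the kernel of the alternating matrix $(c_{ij})$. If $c_{23}\neq 0$, this space is spanned by
$c_{23}s_1+c_{31}s_2+c_{12}s_3$.

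Suppose that the proposition is false. Write $B_{ij}=B(s_i,s_j)$. Then $B_{ii}=0$, and whenever
$c_{12}c_{23}c_{31}\neq 0$ we have
\begin{equation}
\frac{B_{12}}{c_{12}}+\frac{B_{23}}{c_{23}}-\frac{B_{13}}{c_{13}}=0. \label{three}
\end{equation}
Since $\H^1(\tC,\sV_R)=0$, there is an exact differential $w_j$ such that
\begin{equation}
m_x(w_j-\xi_x^ps_j)\geq n_R(x)\quad\text{for all }x. \label{w}
\end{equation}
For $j=2,3$, formulae (\ref{loc}) and (\ref{res}) give
$B_{1j}=\sum_{x\in\Sigma}(s_1,w_j)_x=-(s_1,w_j)_{x_1}$. The residues $(s_1,w_j)_{x_1}$ and
$(s_1,s_j)_{x_1}$ are taken at poles of order at most 1, so
$$B_{1j}/c_{1j}=-(w_j/s_j)(\iota x_1).$$
Fix $x_2$ and put $\phi=w_2/s_2\in k(\tC)$. For all but finitely many $x_3$ we have $c_{23}\neq 0$.
For each such $x_3$, equation (\ref{three}) holds for all but finitely many $x_1$. Hence
\begin{equation}
w_3=(\phi-\lambda)s_3\quad\text{for some }\lambda=\lambda(x_3)\in k. \label{phi}
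\end{equation}
Since $m_{x_3}(w_3)\geq 1$ and $m_{x_3}(s_3)=-1$, the function $\phi-\lambda$ vanishes at $x_3$ to order at
least 2. Thus $d\phi$ has infinitely many zeros, so $\phi=\psi^p$ for some $\psi\in k(\tC)$.

As $(\xi_x)$ is non-zero in cohomology, there is a point $x$ at which $\psi-\xi_x$ has a pole.
By (\ref{w}) and (\ref{phi}) we have $m_x(s_3)\geq n_R(x)+p$ for all but finitely many $x_3$.
Relaxing the condition defining $\sV_R$ at $\iota x$ to $m_{\iota x}\geq n_R(\iota x)-p$ gives a sheaf with
$\chi=p-1$. Let $\omega$ be a non-zero section of it. For general $x_3$ we have $m_{\iota x_3}(\omega)=1$.
Then (\ref{loc}) shows that $(s_3,\omega)_{x'}$ is non-zero for $x'=x_3$ and is zero for all other $x'$.
This contradicts (\ref{res}). \hfill$\Box$

\section{Supersingular elliptic curves} \label{ell}

Let $E$ be a supersingular elliptic curve over $\F_p$. Its Frobenius endomorphism $\varphi$ satisfies
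$\varphi^2=-p$. A non-zero invariant differential $\omega_E$ is locally exact. Write its two pullbacks to
$E\times E$ locally as $da_1$ and $da_2$. Since $a_1$ is unique up to a $p$-th power, the forms $a_1da_2$
glue to a global section $\theta$ of $\Omega^1/d\O$.

On a smooth scheme over $\F_p$, and on the spectrum of a local field of characteristic $p$, we have a functorial
exact sequence of \'etale sheaves
$$0\lra\G_m/p\xrightarrow{\ d\log\ }\Omega^1\xrightarrow{\ 1-{\rm C}^{-1}}\Omega^1/d\O\lra 0,$$
where ${\rm C}$ is the Cartier operator. It gives a map
$\H^0(\Omega^1/d\O)\to\H^1(\G_m/p)\to\Br$. For a local field with residue field $\F_w$, the local invariant of
the image of a form $\eta$ is $\frac1p\Tr_{\F_w/\F_p}\Res(\eta)$, up to a universal sign
\cite[Ch.~XIV, \S 5]{Ser}. Following \cite{Val24}, we define an additive class
$$b_E\in\Br(E\times E\times\G_a)$$
as the image of $t^p\theta$, where $t$ is the coordinate on $\G_a$.

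\begin{theo} \label{EE}
The class $b_E$ is non-degenerate.
\end{theo}

The proof occupies the rest of this section. Let $C$ be a geometrically connected curve over $\F$ and let
$\xi\in\H^1(C,\O_C)$ be non-zero. We keep the notation of Section \ref{ex}, and fix $R_1$ and $s=da$
as in Proposition \ref{one}. Enlarging $\F$, we assume that it contains a square root $c$ of $-1$, and that
$\tC$, $\iota$, $y$, $Z$, $R_1$ and $(\xi_x)$ are defined over $\F$. Finite sets of points will be identified with
reduced divisors. Fix an $\iota$-invariant divisor $M$ on $\tC$, defined over $\F$, of degree greater than
$2g(\tC)+2d+2|R_1|$.

Let $r$ be an even positive integer such that $\F\subset\F_q$, where $q=p^r$. Put
$$N=q+1,\qquad e_1=\ldots=e_{r-1}=(p-1)/2,\qquad e_r=(p+1)/2.$$
Note that $\sum_ie_ip^{r-i}=N/2$, and that this number is odd.

\begin{lem} \label{choice}
If $r$ is large enough, there are admissible sets $R_2,\ldots,R_r$ and $R'_1,\ldots,R'_r$, defined over $\F_q$,
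with the following properties:

{\rm (i)} $|R_i|=d$ and $V(R_i)=0$ for $i\geq 2$;

{\rm (ii)} the sets $R_i$, $\iota R_i$, $R'_i$, $\iota R'_i$, for $i=1,\ldots,r$, are pairwise disjoint;

{\rm (iii)} $R'_i$ is linearly equivalent to $M-e_iZ-2R_i$.
\end{lem}
{\em Proof.} Choose the points of $R_2,\ldots,R_r$ one by one in $\tC(\F_q)$, using Lemma \ref{acyclic}.
At each step $O(r)$ points are forbidden, whereas $|\tC(\F_q)|\geq p^r/2$ for large $r$.

Next choose $R'_1,\ldots,R'_r$ in turn. The linear system $|M-e_iZ-2R_i|$ is very ample, and its degree is bounded
independently of $r$. The members that contain $2x$ or $x+\iota x$ for some $x$ form a proper
closed subset of bounded degree, since for a given $x$ each of these conditions has codimension 2.
We must also avoid $O(r)$ points. So all forbidden members lie on a hypersurface of degree $O(r)$.
A hypersurface of degree less than $q$ does not contain all $\F_q$-points of a projective space. \hfill$\Box$

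\medskip

Take $h_i\in\F_q(\tC)$ with divisor $M-e_iZ-2R_i-R'_i$, and define
$$\Delta_i=(2R_i+R'_i)-\iota(2R_i+R'_i),\qquad f_i=y^{e_i}\,\frac{\iota^*h_i}{h_i},\qquad
f=\prod_{i=1}^rf_i^{\,p^{r-i}}.$$
Then $\dv(f_i)=2e_iZ+\Delta_i$, so that
$$\dv(f)=NZ+\sum_{i=1}^rp^{r-i}\Delta_i,\qquad\quad f\cdot\iota^*f=(-y^2)^{N/2}=(cy)^N.$$
Let $D\to\tC$ be the covering given by $z^N=f$. It is totally ramified over $R'_r$, so $D$ is a
geometrically connected curve over $\F_q$. For $\zeta\in\mu_N(k)\subset\F_{q^2}$ let $[\zeta]$ be the automorphism
$z\mapsto\zeta z$. The involution $\iota$ lifts to the automorphism $\ti$ of $D$ given by
$z\mapsto cy/z$. It is defined over $\F_q$ and satisfies
$$\ti^{\,2}=[-1],\qquad\quad \ti\circ[\zeta]=[\zeta^{-1}]\circ\ti.$$
For $m\in\Z/N$ let $a_m$ be the dimension of the space of regular exact differentials on $D_k$ on which
each $[\zeta]^*$ acts as $\zeta^m$. Applying $\ti$ we see that $a_{-m}=a_m$.

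\begin{lem} \label{anumber}
We have $a_{p^i}=\dim V(R_i)$ for $i=1,\ldots,r$. Thus $a_p=1$, with generator $z^ps$, and $a_{p^i}=0$ for
$i=2,\ldots,r$.
\end{lem}
{\em Proof.} Put $z_i=z^{p^{i-1}}\prod_{j<i}f_j^{-p^{i-1-j}}$. The differentials in the eigenspace of index
$p^i$ are $z_i^p\omega$, where $\omega$ is a rational differential on $\tC$. Such a form is killed by the Cartier
operator, that is, is exact, if and only if $\omega$ is exact. The divisor of $z_i^p$ is the pullback of the
$\Q$-divisor $pZ+\delta$, where
$$\delta=\frac1N\Big(q\,\Delta_i+\sum_{j>i}p^{r+i-j}\Delta_j-\sum_{j<i}p^{i-j}\Delta_j\Big).$$
Since $D\to\tC$ is tame, $z_i^p\omega$ is regular above $x$ if and only if $m_x(\omega)+\delta_x>0$.
By Lemma \ref{choice} (ii), we have $1<\delta_x<2$ for $x\in R_i$, we have $-2<\delta_x<-1$ for $x\in\iota R_i$, and
$|\delta_x|<1$ for all other $x$. As $m_x(\omega)\neq 0$, the condition is $m_x(\omega)\geq n_{R_i}(x)$
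in all three cases. \hfill$\Box$

\medskip

Let $W=W(k)$ and let $H=\H^1_{\rm cris}(D_k/W)$. Write $H=\oplus_{m\in\Z/N}H_m$, where $[\zeta]^*$ acts on $H_m$
as the $m$-th power of the Teichm\"uller lift of $\zeta$. Let $\Phi$ be the $W$-linear endomorphism of $H$ induced by the
$q$-th power Frobenius endomorphism of $D$.

\begin{prop} \label{sign}
The number $-q$ is an eigenvalue of $\Phi^2$ on $H_1$, of multiplicity at least $2$.
\end{prop}
{\em Proof.} Let $m$ be a power of $p$ in $\Z/N$; this includes $m=q=-1$. The map $\ti^*$ sends $H_m$ to
$H_{-m}$, and its square is $-1$ on $H_m$. Hence $\langle v,v'\rangle=v\cup\ti^*v'$ is a perfect {\em symmetric} form
on $H_m$. The crystalline Frobenius $F$ sends $H_m$ to $H_{pm}$, and it is a semilinear similitude
with multiplier $p$.

Let $L_m\subset H_m/p$ be the subspace of regular differentials. It is isotropic, and
$\dim L_m+\dim L_{-m}$ is the rank of $H_m$. Since $\ti^*L_m=L_{-m}$, this rank is an even number $2n$, and
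$L_m$ is Lagrangian. The number $n$ does not depend on $m$, because $F$ is injective.
Recall from \cite[\S 5]{Oda69} that $L_m$ is the kernel of $F$ modulo $p$, and that a regular differential lies in the
image of $F$ modulo $p$ exactly when it is killed by the Cartier operator. Thus the image $L'_{pm}$ of $H_m$ in
$H_{pm}/p$ meets $L_{pm}$ in a subspace of dimension $a_{pm}$.

For a Lagrangian subspace $L\subset H_m/p$ choose a hyperbolic basis $v_1,\ldots,v_n$, $v'_1,\ldots,v'_n$ of $H_m$
such that $v_1,\ldots,v_n$ lift a basis of $L$, and put
$$o(L)=v_1\wedge\ldots\wedge v_n\wedge v'_1\wedge\ldots\wedge v'_n\in\wedge^{2n}H_m.$$
Any two hyperbolic bases give the same element up to sign, and the sign can be read modulo $p$. By the classical
description of the two families of Lagrangian subspaces, $o(L)$ depends only on $L$, and
$o(L')=(-1)^{n-\dim(L\cap L')}o(L)$.

Take $L=L_m$. Then $Fv'_1,\ldots,Fv'_n,p^{-1}Fv_1,\ldots,p^{-1}Fv_n$ is a hyperbolic basis of $H_{pm}$ whose
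first half lifts a basis of $L'_{pm}$. It follows that
$$F(o(L_m))=(-1)^np^n\,o(L'_{pm})=(-1)^{a_{pm}}p^n\,o(L_{pm}).$$
By Lemma \ref{anumber} we obtain $F^r(o(L_1))=-q^no(L_{-1})$.

We have $F^r=\Phi\tau$, where $\tau$ is the semilinear action of the arithmetic Frobenius of $k/\F_q$.
The map $\tau$ commutes with $\ti^*$ and satisfies $\tau[\zeta]^*=[\zeta^q]^*\tau$. So it is a semilinear isometry of $H_1$
preserving $L_1$, and it fixes $o(L_1)$. The isometry $\ti^*$ sends $o(L_{-1})$ to $o(L_1)$. Therefore
$p^{-r/2}\,\ti^*\Phi$ is an orthogonal transformation of $H_1\otimes\Q$ of determinant $-1$.
In even dimension such a transformation has both $1$ and $-1$ among its eigenvalues. Its square is
$-q^{-1}\Phi^2$, because $\ti^*$ commutes with $\Phi$. \hfill$\Box$

\medskip

Let $D'$ be the quadratic twist of $D$ over $\F_{q^2}$ by the involution $[-1]$. It is a $\mu_N$-covering of $\tC$
over $\F_{q^2}$, and $D'_k=D_k$. By Lemma \ref{anumber}, the regular exact differentials of index $p$ and $-p$
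on $D'$ form one-dimensional spaces over $\F_{q^2}$. Let $\omega_+$ and $\omega_-$ be their generators.
Over $k$ they are non-zero multiples of $z^ps$ and of $\ti^*(z^ps)=c^pz^{-p}s^*$, respectively.

\begin{prop} \label{maps}
Every element of $\F_{q^2}\,\omega_+\oplus\F_{q^2}\,\omega_-$ is equal to $P^*\omega_E$ for some morphism
$P\colon D'\to E$ defined over $\F_{q^2}$.
\end{prop}
{\em Proof.} Let $\Lambda$ be the group of $\F_{q^2}$-morphisms $D'\to E$ modulo constant morphisms.
It is a finitely generated free abelian group with commuting actions of $\mu_N$ and $\varphi$. Let
$\e\in\Z_p[\mu_N]$ be the idempotent attached to the Frobenius orbit of characters $\zeta\mapsto\zeta^m$, where
$m=\pm p^i$ and $i=1,\ldots,r$. This orbit has $2r$ elements.

The Frobenius endomorphism of $E$ over $\F_{q^2}$ is $\varphi^{2r}=q$. That of $D'$ acts on $H_1$ as $-\Phi^2$.
Let $H'\subset H\otimes\Q$ be its eigenspace with eigenvalue $q$. Frobenius is semisimple and commutes with $F$,
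so Proposition \ref{sign} gives $\dim\e H'\geq 4r$. By Tate's theorem \cite{Tat66}, the isogeny factor of the
Jacobian of $D'$ on which Frobenius acts as $q$ is isogenous over $\F_{q^2}$ to a power of $E$, and
${\rm End}_{\F_{q^2}}(E)$ has rank 4. Hence the character of $\mu_N$ on $\Lambda$ is twice its character on $H'$, and
$\e(\Lambda\otimes\Z_p)$ has rank at least $8r$. Since $\varphi^2=-p$, we get
$$\dim_{\F_p}\e(\Lambda/\varphi\Lambda)\geq 4r.$$
We have $P^*\omega_E=0$ if and only if $P$ factors through $\varphi$. Thus $P\mapsto P^*\omega_E$
is a $\mu_N$-equivariant embedding of $\Lambda/\varphi\Lambda$ into the space of regular exact differentials on $D'$.
By Lemma \ref{anumber}, the $\e$-part of this space is $\F_{q^2}\,\omega_+\oplus\F_{q^2}\,\omega_-$.
Its dimension over $\F_p$ is $4r$, so it lies in the image. \hfill$\Box$

\medskip

\noindent{\em Proof of Theorem} \ref{EE}. Write $\omega_+=da_+$, and let $\kappa\in\F_{q^2}$ be the sum of
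the residues of $\xi_x^p\,a_+\omega_-$ over all geometric points of $D'$, where $x$ is the image of the point in $\tC$.
Modulo exact forms, $a_+\omega_-$ is a non-zero constant multiple of the pullback of $a\,s^*$. Hence $\kappa$ is a
non-zero multiple of $N\cdot B(s,s)$, so $\kappa\neq 0$. Choose $\lambda\in\F_{q^2}$ with
$\Tr_{\F_{q^2}/\F_p}(\lambda\kappa)\neq 0$. By Proposition \ref{maps}, there are morphisms $P_1,P_2\colon D'\to E$ with
$P_1^*\omega_E=\lambda\omega_+$ and $P_2^*\omega_E=\omega_-$. The pair $P=(P_1,P_2)$ is a point of $E\times E$ over the
function field of $D'$, and $P^*\theta=\lambda a_+\omega_-$. Therefore
$$[\xi_{D'},P]_{b_E}=\pm\tfrac1p\Tr_{\F_{q^2}/\F_p}(\lambda\kappa)\neq 0.$$
We conclude by (\ref{proj}). \hfill$\Box$

\section{K3 surfaces} \label{K3}

Let $S$ be a supersingular K3 surface with a genus one fibration $f\colon S\to\P^1$.
Since $p\geq 5$, the generic fibre is smooth. The class ${\mathfrak f}\in\NS$ of a fibre is primitive, and
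every geometric fibre has a component of multiplicity 1. The relatively minimal Jacobian fibration
$J\to\P^1$ is a K3 surface with the same Picard number, see \cite[Ch.~V, \S 3]{CD} or \cite[Ch.~11, \S 4]{Huy}.

\begin{prop} \label{jac}
Assume that ${\mathfrak f}\in p\NS^\vee$. After a finite extension of $\F$, there is a homomorphism
$\phi\colon U_S\to U_J$, and the following statements hold.

{\rm (i)} The kernel of $\phi$ is the reduced subgroup of order $p$ generated by ${\mathfrak f}$.

{\rm (ii)} We have $\sigma(J)<\sigma(S)$.

{\rm (iii)} For every curve $C$ with function field $K$ and every zero-cycle $z$ on $J_K$, there is a zero-cycle
$z'$ on $S_K$ such that $[\xi,z']_{u_S}=[\phi(\xi),z]_{u_J}$ for all $\xi\in\H^1(C,\O_C)$.
\end{prop}
{\em Proof.} We first work over $k$. Let $\sE$ be the identity component of the N\'eron model of the generic
fibre of $J$. Let $f\colon Y\to\P^1$ be either of the two fibrations. By a theorem of Raynaud
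\cite[Thm.~9.5/4]{BLR}, we have ${\bf Pic}^0_{Y/\P^1}\cong\sE$. We choose these isomorphisms so that a
trivialisation of a smooth fibre of $S$, as a torsor, induces the identity on $\sE$.

Let $T$ be $\A^1_k$ or ${\rm Spec}(k)$, and consider the sheaves $R^if_*\G_m$ on the small \'etale site of $\P^1\times T$.
For $i=0$ we get $\G_m$. For $i=2$ we get 0, by Artin's well known argument. (Over a strictly henselian local
ring of $\P^1\times T$, a class is represented by an Azumaya algebra, by Gabber's theorem. The algebra splits on the closed fibre,
which is a curve. The splitting lifts to all thickenings since coherent $\H^2$ vanishes, and one concludes by
Grothendieck's existence theorem and Artin approximation.) The sheaf ${\cal P}=R^1f_*\G_m$ contains $\sE$.
Taking degrees identifies the stalk of ${\cal P}/\sE$ at a geometric point with $\Z^I$, where $I$ is the set of
irreducible components of the fibre.

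Let ${\cal S}(T)$ be the first hypercohomology group of $\P^1\times T$ with coefficients in the complex
$[\sE\xrightarrow{p}\sE]$, placed in degrees 0 and 1. It is the same for $Y=S$ and $Y=J$.
Since ${\cal P}/\sE$ is torsion-free, ${\cal S}(T)$ is the kernel of the natural map
$$\H^1(\P^1\times T,[{\cal P}\xrightarrow{p}{\cal P}])\lra\H^0(\P^1\times T,({\cal P}/\sE)/p).$$
Let $\H_Y(T)\subset\H^2(Y\times T,\mu_p)$ consist of the classes whose value at each $k$-point of $T$ is
orthogonal to all components of the fibres of $f$. The Kummer sequence and the Leray spectral sequence
give an exact sequence, functorial in $T$,
\begin{equation}
\H^2(\P^1\times T,\mu_p)\lra\H_Y(T)\stackrel{\rho_Y}\lra{\cal S}(T)\lra\H^3(\P^1\times T,\mu_p). \label{sel}
\end{equation}
For $Y=J$ the last map is zero, because of the zero section. By the projective bundle formula
\cite[Ch.~I, Thm.~2.1.11]{Gros}, the first term is $\Z/p$, with image generated by the class of a fibre, and the last
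term is $\H^1(T,\Z/p)$.

Take $T=U_S$. By fact (b) of Section \ref{add} we have $u_S\in\H_S(T)$. Choose $u'\in\H_J(T)$ such that
$\rho_J(u')=\rho_S(u_S)$ and $u'(0)=0$. Then $u'=\phi^*u_J$ for a morphism $\phi\colon U_S\to U_J$ with $\phi(0)=0$.
By (\ref{sel}) for a point, $\phi(t_1+t_2)-\phi(t_1)-\phi(t_2)$ takes finitely many values, so $\phi$ is a homomorphism.

(i) No non-zero multiple of the class of a fibre of $J$ lies in $U_J(k)$, because $J$ has a section. So $\rho_J$ is
injective on $U_J(k)$, and (\ref{sel}) shows that the kernel of $\phi$ on $k$-points is generated by ${\mathfrak f}$.
Suppose that $\phi$ is inseparable, so that $\phi=\phi_0\circ{\rm Fr}$, where ${\rm Fr}(t)=t^p$. Then
$\rho_S(u_S)={\rm Fr}^*\gamma_0$, where $\gamma_0=\rho_J(\phi_0^*u_J)$. Since ${\rm Fr}^*$ is injective on $\H^1(T,\Z/p)$,
sequence (\ref{sel}) shows that $\gamma_0=\rho_S(u_0)$ for some $u_0\in\H_S(T)$, and then $u_S-{\rm Fr}^*u_0$ is a multiple
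of ${\mathfrak f}$. This means that the closed immersion $U_S\to G_p$ factors through ${\rm Fr}$, which is absurd.

(ii) Let $t\in U_S(k)$ be such that $\phi(t)$ has trivial Brauer class. As $J$ has a section, the image of
$\rho_J(\phi(t))=\rho_S(t)$ in $\H^1(k(\P^1),\sE)$ is zero. Since $\Br(k(\P^1))=0$, the Brauer class of $t$ vanishes on the
generic fibre of $S$, hence on $S$. The map $\phi$ is surjective with kernel of order $p$, so fact (b) gives
$p\cdot p^{2\sigma(J)}\leq p^{2\sigma(S)}$.

(iii) Let $V\subset\P^1$ be a dense open set over which both fibrations are smooth. Let $\gamma$ be the image of
$\rho_S(u_S)$ in $\H^1(V\times T,\sE)$. The images of $\gamma$ in $\H^1(V\times T,{\bf Pic}_{Y/\P^1})$, for $Y=S$ and $Y=J$,
are the classes attached by the Leray spectral sequence to the Brauer classes $u_S$ and $\phi^*u_J$.
We enlarge $\F$ so that $\phi$, $\gamma$ and these two equalities are defined over $\F$, and so that every geometric fibre of $S$
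outside $V$ has a smooth $\F$-point. By Lang's theorem, for every finite extension $\F'/\F$ each fibre of $S$ over
$\P^1(\F')$ then has a smooth $\F'$-point.

By the moving lemma for zero-cycles and (\ref{proj}), we can assume that $z$ is a $K$-point $P$ of $J$ lying
over a point $x\in V(K)$. By Hensel's lemma, the genus one curve $S_x$ has a $K_v$-point for every $v$.
The divisor $(P)-(0)$ on $J_x$ defines an element of $\sE_x(K)={\bf Pic}^0_{S_x/K}(K)$. The obstruction to representing
it by a divisor on $S_x$ lies in $\Br(K)$. It is everywhere locally trivial, hence zero. Let $z'$ be such a divisor.

Fix $v$, and identify $S_x$ with $J_x$ over $K_v$ by choosing a point. The restrictions of $u_S(\xi_v)$ and
$u_J(\phi(\xi_v))$ to this curve have the same image in $\H^1(K_v,{\bf Pic})$, namely that of $\gamma(x,\xi_v)$.
So they differ by an element of $\Br(K_v)$. Since $z'$ is linearly equivalent to $(P)-(0)$, we obtain
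$$u_S(\xi_v)(z')=u_J(\phi(\xi_v))(P)-u_J(\phi(\xi_v))(0).$$
The last term vanishes, because the restriction of $u_J$ to the zero section lies in $\Br(\P^1\times\A^1_\F)=0$.
Summing over $v$ proves (iii). \hfill$\Box$

\begin{theo} \label{nondeg}
Let $S$ be a supersingular K3 surface over $\F$ with an $\F$-point. Then the universal class $u_S$ is non-degenerate.
\end{theo}
{\em Proof.} We argue by induction on $\sigma=\sigma(S)$, extending $\F$ whenever necessary.

If $\sigma=1$, then $S$ is the Kummer surface of $E\times E$, by a theorem of Ogus \cite[\S 7]{Ogus}. Let $A$ be the
blow-up of $E\times E$ in its 2-torsion points, and let $h\colon A\to S$ be the double covering. Let $b$ be the
corestriction to $S\times\G_a$ of the pullback of $b_E$ to $A\times\G_a$, see \cite[\S 3.8]{CTS21}. This is an additive class.
Since $\theta$ is invariant under multiplication by $-1$, we have $h^*b=2b_E$, as one checks at the generic point.
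Thus $[\xi,h_*z]_b=2[\xi,z]_{b_E}$ for any zero-cycle $z$ on $A_K$. By Theorem \ref{EE} the class $b$ is non-degenerate,
and we apply Lemma \ref{univ}.

Let $\sigma\geq 2$. For each $j=1,\ldots,10$ there is a unique even lattice $N_j$ of signature $(1,21)$ with
discriminant group $(\Z/p)^{2j}$, see \cite[\S 1]{RS}. Since $22\geq 2(\sigma-1)+3$, the lattice $N_{\sigma-1}$ has a hyperbolic plane as an
orthogonal summand \cite[Cor.~1.13.5]{Nik}. Multiplying the form on this plane by $p$ we obtain $N_\sigma\cong\NS$.
Hence $\NS$ contains two primitive isotropic vectors ${\mathfrak f}_1,{\mathfrak f}_2\in p\NS^\vee$ which are
linearly independent modulo $p$. Reflections in $(-2)$-classes do not change them modulo $p$. Applying reflections
and a change of sign to each vector separately, we can assume that both are nef. Then they are the classes of fibres of two
genus one fibrations \cite[Ch.~2, Prop.~3.10]{Huy}. Let $J_i$ and $\phi_i$, for $i=1,2$, be given by Proposition \ref{jac}.

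Suppose that $[\xi,z']_{u_S}=0$ for all $z'$. By parts (ii) and (iii) of Proposition \ref{jac} and the induction
hypothesis, $\phi_1(\xi)=\phi_2(\xi)=0$. By part (i), the group schemes ${\rm Ker}(\phi_1)$ and ${\rm Ker}(\phi_2)$ have trivial
intersection. The Euclidean algorithm for additive polynomials then gives $\psi_1$ and $\psi_2$ with
$\psi_1\phi_1+\psi_2\phi_2={\rm id}$. Thus $\xi=0$. \hfill$\Box$

\section{Cycles on the product} \label{cyc}

Let $S$ and $C$ be as in Theorem A. Put $X=S\times_\F C$ and $K=\F(C)$. Write $S_v$ for the fibre of $X$ over a closed
point $v\in C$, and $\F_v$ for the residue field of $v$.

For a curve $D$ over $\F$, class field theory gives $\H^3(D,\mu_n)=\frac1n\Z/\Z$. Restriction to the normalisations of
integral one-dimensional subschemes of $X$ defines a pairing
\begin{equation}
\langle\ ,\ \rangle\colon\H^3(X,\mu_n)\times\CH_1(X)\lra\Q/\Z. \label{pair}
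\end{equation}
The groups $\H^3(X,\mu_n)$ and $\H^4(X,\Z/n(2))$ are finite and dual to each other, and (\ref{pair}) is the pairing with the
cycle class, see \cite[Thm.~1.14, \S 2]{Mil86} and \cite{Gros}.

By excision \cite[Thm.~5.4.4]{CS24}, flat cohomology with supports in $S_v$ is the same for $X$ and for $S_{\O_v}$.
So we have boundary maps
$$\partial_v\colon\H^2(S_{K_v},\mu_n)\lra\H^3_{S_v}(X,\mu_n)\lra\H^3(X,\mu_n).$$
The analogous maps for a curve are the local invariants. By functoriality, for a zero-cycle $z$ on $S_K$ with closure $\bar z$
in $X$ we have
\begin{equation}
\langle\partial_v\beta,\bar z\rangle=\inv_v\,\beta(z). \label{bd}
\end{equation}

\begin{theo} \label{inj}
If $\zeta\in\H^3(X,\Q/\Z(1))$ is orthogonal to $\CH_1(X)$, then $\zeta=0$.
\end{theo}
{\em Proof.} Consider the spectral sequence of the projection $X\to C$ for the flat topology. We argue as in \cite[Prop.~1.1]{Sko}.
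Since $R^3\pi_*\mu_n$ is affine, its sections over $C$ are constant, so they form a subgroup of $\H^3(S_k,\mu_n)$.
This vanishes in the limit over $n$, by fact (a) of Section \ref{add}. As $R^1\pi_*\mu_n=0$, we get an exact sequence
\begin{equation}
\H^3(C,\Q/\Z(1))\lra\H^3(X,\Q/\Z(1))\lra\H^1(C,G). \label{ler}
\end{equation}
A class coming from the first term is zero if it is orthogonal to $\CH_1(X)$. Indeed, we can pair it with $z_0\times C$,
where $z_0$ is a zero-cycle of degree 1 on $S$. So it is enough to show that the image $\bar\zeta\in\H^1(C,G)$ of $\zeta$ is zero.

Let $\zeta'$ be the image of $\bar\zeta$ in $\H^1(C,\Hom(\NS,\Q/\Z))$. Its restriction to a closed point $v$ lies in
$$\H^1(\F_v,\Hom(\NS,\Q/\Z))=\Hom(\NS^{{\rm Gal}(k/\F_v)},\Q/\Z)=\Hom(\Pic(S_v),\Q/\Z).$$
By the functoriality of the spectral sequence, this homomorphism kills the class of every curve in $S_v$ on which $\zeta$
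vanishes. Thus it is zero. By the Chebotarev density theorem, $\zeta'$ vanishes on $C_{\F'}$, where $\F'$ is a finite extension of $\F$
over which the Galois action on $\NS$ is trivial. Hence $\zeta'$ comes from a class in $\H^1(\F,\Hom(\NS,\Q/\Z))$. This class
is killed by $[\F_v:\F]$ for every $v$. These degrees have greatest common divisor 1, so $\zeta'=0$.

By Lemma \ref{U}, $\bar\zeta$ is the image of some $\xi\in\H^1(C,U)=\H^1(C,\O_C)$. We show that $\xi=0$.
For this we can extend $\F$, since $\zeta$ remains orthogonal to all curves. So assume that $S$ has an $\F$-point $s_0$.
By (\ref{ler}), the class $\zeta-e(\xi)$ comes from $C$. It vanishes on $s_0\times C$, so $\zeta=e(\xi)$.
Represent $\xi$ by an ad\`ele $(\xi_v)$ with finitely many non-zero components, all in $K$. Since $e$ is compatible with
localisation sequences, $e(\xi)=\pm\sum_v\partial_v(u(\xi_v))$. Now (\ref{bd}) gives
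$[\xi,z]_u=\pm\langle\zeta,\bar z\rangle=0$ for every zero-cycle $z$ on $S_K$. By Theorem \ref{nondeg} we have $\xi=0$.
\hfill$\Box$

\medskip

\noindent{\em Proof of Theorem A.} The $\Z_\ell$-module $\H^4(X,\Z_\ell(2))$ is finitely generated, and is the Pontryagin dual of
$\H^3(X,\Q_\ell/\Z_\ell(1))$. By Theorem \ref{inj} the image of $\CH^2(X)$ is dense in it. This proves the first statement.

By \cite[Prop.~2.9]{Kahn}, the group $\H^3_\nr(X,\Q/\Z(2))$ is the cokernel of the map from $\CH^2(X)$ to the \'etale motivic
cohomology group $\H^4(X,\Z(2))$. The quotient $\H^4(X,\Z(2))/\ell$ embeds into $\H^4(X,\Z/\ell(2))$, and its elements lift to
$\H^4(X,\Z_\ell(2))$. By the first statement they are classes of cycles. So $\H^3_\nr(X,\Q/\Z(2))$ is divisible.

It remains to see that this group has finite exponent. Zero-cycles of degree 0 on $S$ over any field are torsion \cite{Fak}.
Thus the difference of the generic point of $S_K$ and $z_0$ is killed by some $m\geq 1$ in $\CH_0(S_{K(S)})$. Evaluation of
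unramified classes on zero-cycles respects rational equivalence; for the $p$-primary part see \cite[\S\S 10--11]{BRS}.
Hence, for any unramified class $\alpha$, the class $m\alpha$ comes from $\H^3(K,\Q/\Z(2))$. This group is zero because
$K$ is a global function field. \hfill$\Box$

\medskip

\noindent{\em Proof of Theorem B.} Note first that the cycles $\bar z$ generate $\CH_1(X)$. Indeed, a curve $D$ mapping to
$S_v$ is a fibre of the surface $D\times_{\F_v}C_{\F_v}\to C_{\F_v}$. By Bertini's theorem, over any large enough finite field this fibre is
linearly equivalent to a difference of smooth ample divisors, which have no vertical components. It remains to take norms from
two extensions of coprime degrees.

A family of local zero-cycles defines a character of the group ${\cal A}=\oplus_v\H^2(S_{K_v},\mu_n)$.
By (\ref{bd}), the characters defined by global zero-cycles factor through the image of ${\cal A}$ in the finite group $\H^3(X,\mu_n)$.
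So they form a finite group, which consists of all characters vanishing on its common kernel. We must therefore show that
$\sum_v\inv_v\,\beta_v(z_v)=0$ whenever $(\beta_v)\in{\cal A}$ is orthogonal to all global zero-cycles.

For such a family, $\sum_v\partial_v\beta_v$ is orthogonal to $\CH_1(X)$. By Theorem \ref{inj} it vanishes in $\H^3(X,\mu_m)$
for some multiple $m$ of $n$. The localisation sequence
$$\H^2(S_K,\mu_m)\lra\bigoplus_v\H^3_{S_v}(X,\mu_m)\lra\H^3(X,\mu_m)$$
gives a class $\beta\in\H^2(S_K,\mu_m)$ such that $\beta-\beta_v$ extends to $S_{\O_v}$ for every $v$.
A Brauer class on $S_{\O_v}$ vanishes on all zero-cycles of $S_{K_v}$. Hence
$$\sum_v\inv_v\,\beta_v(z_v)=\sum_v\inv_v\,\beta(z_v)=0.$$
Thus $(z_v)$ defines the same character of ${\cal A}$ as some global zero-cycle $z$. Since $\H^2(S_{K_v},\mu_n)$ maps onto
$\Br(S_{K_v})[n]$, the theorem follows. \hfill$\Box$

\end{document}
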